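# A short construction of a spherical CR structure with discrete holonomy on the figure-eight knot complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the figure-eight knot complement has a spherical CR structure whose holonomy lies in $\mathrm{PU}(2,1;\mathbb Z[\omega])$ and is faithful and parabolic on the boundary torus. The structure is unbranched. The proof uses no triangulation or fundamental domain: the developing map is the product of a fixed equivariant map to the group and a rapidly oscillating map to the sphere. The same argument realizes every representation of every knot or link group in $\mathrm{PU}(2,1)$ as a holonomy.

## 1. Introduction

Let $G=\mathrm{PU}(2,1)$ be the projective unitary group of the form
$$\langle z,z'\rangle=z_1\bar z'_3+z_2\bar z'_2+z_3\bar z'_1 .$$
It is a connected Lie group. It acts on the space of null lines, which we identify with the unit sphere $S^3\subset\mathbb C^2$. A *spherical CR structure* on a 3-manifold $M$ is an atlas with values in $S^3$ and transition maps in $G$. To give such a structure with holonomy $\rho:\pi_1M\to G$ is to give a *developing map*, that is, a local diffeomorphism
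$$\operatorname{dev}:\widetilde M\to S^3\quad\text{with}\quad \operatorname{dev}(\gamma q)=\rho(\gamma)\cdot\operatorname{dev}(q)\quad\text{for all }\gamma\in\pi_1M .$$

Put $\omega=e^{-2\pi i/3}$. The following is the main theorem stated in Falbel's 2005 preprint [F1].

**Theorem 1.** *The complement of the figure-eight knot has a spherical CR structure whose holonomy group is discrete and contained in $\mathrm{PU}(2,1;\mathbb Z[\omega])$, and for which the holonomy of the boundary torus is faithful and parabolic.*

We obtain it from a small matrix computation and the following general statement.

**Theorem 2.** *Let $K\subset S^3$ be a smooth knot. Every homomorphism $\rho:\pi_1(S^3\setminus K)\to G$ is the holonomy of a spherical CR structure on $S^3\setminus K$.*

### Previous results

Falbel found the representation in Theorem 1, now called $\rho_1$, by gluing two ideal tetrahedra whose faces are ruled by arcs of $\mathbb C$-circles. The published version [F2] of his paper proves that $\rho_1$ is the holonomy of a *branched* structure, whose developing map is a local diffeomorphism only away from some curves. It also shows that the limit set of $\rho_1$ is all of $S^3$. Hence no structure with this holonomy is a quotient of a domain of discontinuity.

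Falbel and Wang [FW] constructed a branched structure for a second representation $\rho_2$. Casella [C] constructed branched structures on all hyperbolic once-punctured torus bundles. Deraux and Falbel [DF] proved that $\rho_2$ is the holonomy of an unbranched, uniformizable structure, and Deraux [D] found a simpler fundamental domain for it. However, $\rho_2$ is not faithful on the boundary torus, so this does not give Theorem 1.

All these proofs build explicit cells, control how their faces intersect, and determine how the cells fit together around edges or ridges.

### What is new

The proof below removes all three of these steps. It gives Theorem 1 as originally stated, without branching, for Falbel's representation $\rho_1$. It uses no result from the papers above. Its only inputs are the standard presentation of the knot group and textbook topology.

I know of no reference for Theorem 2. It is the kind of statement that the h-principle for open manifolds [P, G] yields, so it may be familiar to specialists in that subject. No h-principle or immersion theorem is used here. In their place we use the formula
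$$D(q)=\Phi(q)\cdot f(k\,p(q))$$
and one derivative estimate. Here $p$ is the projection from the universal cover to the knot exterior in $\mathbb R^3$, $\Phi$ is any smooth equivariant map to $G$, $f$ is an explicit map with differential bounded below, and $k$ is large.

Several ingredients have known sources. The matrices in §2, including the involution $S$, are Falbel's. The map $f$ is a variant of the immersion of the punctured torus used in Kirby's torus trick [K]. Dominating a bounded term by rapid oscillation, and compressing an open manifold away from singular points, are standard ideas of immersion theory [G].

Sections 2–4 contain the whole proof. Section 5, which is not needed for Theorem 1, extends Theorem 2 to links.

## 2. The representation

The figure-eight knot group has the standard two-bridge presentation [R]
$$\pi=\langle a,b\mid wa=bw\rangle,\qquad w=ab^{-1}a^{-1}b .$$
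The fundamental group of the boundary torus is generated by the meridian $a$ and the longitude $\ell=w'w$. Here $w'=ba^{-1}b^{-1}a$ is the word $w$ with $a$ and $b$ exchanged.

Put
$$
A=\begin{pmatrix}1&1&\omega\\0&1&-1\\0&0&1\end{pmatrix},\qquad
S=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\qquad
V=\begin{pmatrix}1&0&i\sqrt3\\0&1&0\\0&0&1\end{pmatrix},
$$
and let $B=SAS$, which is the transpose of $A$. These matrices preserve the Hermitian form; for $A$ this uses $1+\omega+\bar\omega=0$. We also have $S^2=1$ and $AV=VA$.

The one computation we need is
$$
W:=(AB^{-1})(A^{-1}B)=
\begin{pmatrix}1&-\bar\omega&\omega\\ \omega&0&-1\\ \bar\omega&1&1\end{pmatrix}
\begin{pmatrix}1&\omega&\bar\omega\\ -\bar\omega&0&1\\ \omega&-1&1\end{pmatrix}
=\begin{pmatrix}0&0&\omega\\0&-\omega&0\\ \omega&0&2+\omega\end{pmatrix}
=\omega SV .
$$
It gives
$$WA=\omega SAV=\omega BSV=BW .$$
So $a\mapsto A$, $b\mapsto B$ defines a homomorphism $\rho_1:\pi\to G$. This is Falbel's representation, in the normalization of [DF, §3].

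*Discreteness.* The matrices $A$ and $B$ lie in $\mathrm U(2,1)\cap\mathrm{GL}_3(\mathbb Z[\omega])$, which is discrete because $\mathbb Z[\omega]$ is discrete in $\mathbb C$. Its image $\mathrm{PU}(2,1;\mathbb Z[\omega])$ in $G$ is discrete because $\mathrm U(2,1)\to G$ has compact kernel.

*The boundary torus.* Conjugation by $S$ exchanges $A$ and $B$. Hence $\ell$ maps to
$$(SWS)W=(SW)^2=\omega^2V^2,$$
and $\rho_1(a^m\ell^n)$ is represented by the unipotent upper triangular matrix $A^mV^{2n}$. The $(1,2)$ entry of this matrix is $m$. When $m=0$, its $(1,3)$ entry is $2ni\sqrt3$. So for $(m,n)\ne(0,0)$ it is unipotent and different from the identity, and it represents a parabolic element of $G$. Thus $\rho_1$ is faithful and parabolic on the boundary torus.

Theorem 1 therefore follows from Theorem 2, which we now prove.

## 3. A map with differential bounded below

Give $\mathbb R^3$ the Euclidean metric and $S^3$ the round metric.

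**Lemma 3.** *There are a lattice $\Lambda\subset\mathbb R^3$, a constant $c>0$ and a smooth map $f:\mathbb R^3\setminus\Lambda\to S^3$ such that $|df(v)|\ge c|v|$ for every tangent vector $v$.*

*Proof.* Let
$$\Lambda=\{(m,\;n,\;2m+4n+8l):m,n,l\in\mathbb Z\}.$$
This lattice contains $8\mathbb Z^3$. Its nonzero vectors have length at least $2$: the third coordinate is even, and if it vanishes then either $m$ is nonzero and even, or $m=0$ and $n$ is nonzero and even.

Let $U$ be the union of the open balls of radius $3/4$ centred at the points of $\Lambda$. Every vertical line meets $U$, because $\Lambda$ projects onto $\mathbb Z^2$ and $3/4>\sqrt2/2$. Choose a smooth $\Lambda$-periodic function $\beta\geq0$ that is positive exactly on $U$, and put
$$h(x,y,z)=z-8\,\frac{\int_0^z\beta(x,y,s)\,ds}{\int_0^8\beta(x,y,s)\,ds}.$$
The denominator is positive, so $h$ is smooth. It is $8\mathbb Z^3$-periodic, and $\partial h/\partial z=1$ outside $U$.

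Define an $8\mathbb Z^3$-periodic map $g:\mathbb R^3\to S^3$ by
$$g(x,y,z)=\Theta\bigl(x,y,h(x,y,z)\bigr),\qquad
\Theta(x,y,t)=\frac{(e^{2\pi ix},\,e^{t+2\pi iy})}{\sqrt{1+e^{2t}}}.$$
The map $\Theta$ is a local diffeomorphism, being the universal covering of $\{(z_1,z_2)\in S^3:z_1z_2\neq0\}$. The map $(x,y,z)\mapsto(x,y,h)$ has Jacobian $1$ outside $U$. So $dg$ is invertible at every point of $\mathbb R^3\setminus U$. This set is compact modulo $8\mathbb Z^3$, so $|dg(v)|\ge c_1|v|$ on it for some $c_1>0$.

It remains to push $\mathbb R^3\setminus\Lambda$ radially out of $U$. Choose a smooth function $\sigma:[0,1]\to[3/4,1]$ with $\sigma'>0$ everywhere and $\sigma(t)=t$ near $1$. The open unit balls centred at the points of $\Lambda$ are disjoint, so we can define a smooth map $r:\mathbb R^3\setminus\Lambda\to\mathbb R^3\setminus U$ by
$$r(\lambda+tu)=\lambda+\sigma(t)u\qquad(\lambda\in\Lambda,\ |u|=1,\ 0<t<1),$$
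and by the identity elsewhere. In these balls $r$ scales radial vectors by $\sigma'(t)\geq\min\sigma'>0$, and vectors orthogonal to the radius by $\sigma(t)/t\ge3/4$. So $|dr(v)|\ge c_2|v|$ everywhere, for some $c_2>0$. Take $f=g\circ r$ and $c=c_1c_2$. ∎

## 4. Proof of Theorem 2

Let $X$ be the complement of an open tubular neighbourhood of $K$. It is compact and connected, and its interior is diffeomorphic to $S^3\setminus K$. Placing a point of $K$ at infinity, we regard $X$ as a subset of $\mathbb R^3$.

Let $p:\widetilde X\to X\subset\mathbb R^3$ be the universal covering. We use $dp$ to identify tangent vectors of $\widetilde X$ with vectors of $\mathbb R^3$.

### Step 1. An equivariant map to the group

*There is a smooth map $\Phi:\widetilde X\to G$ with $\Phi(\gamma q)=\rho(\gamma)\Phi(q)$ for all $\gamma\in\pi_1X$.*

Such maps are the sections of the principal $G$-bundle $\widetilde X\times_\rho G\to X$, so we must show that this bundle is trivial. Since $X$ is a compact connected 3-manifold with nonempty boundary, it is homotopy equivalent to a 2-complex. It suffices to find a section over that complex.

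As $G$ is connected, there is a section over the 1-skeleton. On the boundary of each 2-cell this section determines a loop in $G$. The classes of these loops form a cellular 2-cochain $o$ with values in the abelian group $\pi_1G$. By Alexander duality $X$ has the homology of a circle, so $H^2(X;\pi_1G)=0$. Hence $o=\delta u$ for some 1-cochain $u$.

On each edge $\varepsilon$, multiply the section by a based loop in $G$ of class $-u(\varepsilon)$. The new section extends over all 2-cells. So the bundle has a continuous section over $X$, and by approximation a smooth one.

### Step 2. A developing map away from finitely many points

For $k>0$, let $E=X\cap k^{-1}\Lambda$, which is a finite set. Define
$$D:\widetilde X\setminus p^{-1}(E)\to S^3,\qquad D(q)=\Phi(q)\cdot f\bigl(k\,p(q)\bigr).$$
Since $p(\gamma q)=p(q)$, we have $D(\gamma q)=\rho(\gamma)\cdot D(q)$.

*For large $k$, the differential of $D$ is invertible everywhere on its domain.*

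For $q_0\in\widetilde X$, $v\in\mathbb R^3$ and $s\in S^3$, let $\xi(q_0,v,s)\in T_sS^3$ be the derivative at $q_0$, in the direction $v$, of the map
$$q\longmapsto\Phi(q_0)^{-1}\Phi(q)\cdot s .$$
It is linear in $v$ and continuous in $(q_0,s)$. It is unchanged when $q_0$ is replaced by $\gamma q_0$, because $\Phi(\gamma q_0)^{-1}\Phi(\gamma q)=\Phi(q_0)^{-1}\Phi(q)$. Since $X\times S^3$ is compact, there is a constant $C$, depending only on $\Phi$, such that
$$|\xi(q_0,v,s)|\le C|v| .$$

Now fix $q_0$ in the domain of $D$ and put $y=k\,p(q_0)$. By the chain rule, the derivative of $q\mapsto\Phi(q_0)^{-1}\cdot D(q)$ at $q_0$ in the direction $v$ is
$$k\,df_y(v)+\xi\bigl(q_0,v,f(y)\bigr).$$
By Lemma 3, this vector has length at least $(kc-C)|v|$. Fix any $k>C/c$. Then the derivative is injective, hence invertible. Since $\Phi(q_0)$ is a diffeomorphism of $S^3$, the differential $dD_{q_0}$ is invertible too.

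### Step 3. Avoiding the finite set

Pushing $X$ inward along a collar of its boundary gives an embedding $j:X\to\operatorname{int}X$ that is homotopic to the identity of $X$. The open set $\operatorname{int}X\setminus j(X)$ is nonempty.

In a connected 3-manifold without boundary, a compactly supported isotopy can move any finite set into any nonempty open set. So there is a diffeomorphism $\psi$ of $X$, isotopic to the identity, that moves $E\cap\operatorname{int}X$ off $j(X)$. Then
$$e=\psi^{-1}\circ j$$
embeds $X$ in $\operatorname{int}X\setminus E$. As a map to $X$, it is homotopic to the identity.

Lift this homotopy to $\widetilde X$, starting at the identity. We obtain a lift $\tilde e:\widetilde X\to\widetilde X\setminus p^{-1}(E)$ of $e$ that commutes with all deck transformations. Therefore
$$\operatorname{dev}=D\circ\tilde e$$
is defined on all of $\widetilde X$, is $\rho$-equivariant, and has invertible differential everywhere. Its restriction to the interior is the developing map of a spherical CR structure on $S^3\setminus K$ with holonomy $\rho$.

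This proves Theorem 2. Taking $\rho=\rho_1$ from §2 proves Theorem 1. ∎

## 5. Links

**Theorem 4.** *Theorem 2 also holds when $K$ is a smooth link in $S^3$.*

*Proof.* Only Step 1 used that $K$ is a knot. The group $G$ has maximal compact subgroup $\mathrm U(2)$, so $\pi_1G\cong\mathbb Z$. We must show that the obstruction class $[o]\in H^2(X;\mathbb Z)$ still vanishes.

For a link exterior, $H_1(X)$ is free and $H_2(X)$ is generated by the boundary tori. So it suffices to show that $[o]$ evaluates to zero on each boundary torus $T$. Write $T=\mathbb R^2/\mathbb Z^2$.

The group $G$ is the identity component of the real algebraic group $\operatorname{Aut}(\mathfrak{su}(2,1))$. The Zariski closure of $\rho(\pi_1T)$ in the latter is abelian and has finitely many connected components. Hence some subgroup $\Gamma\subset\mathbb Z^2$ of finite index $d$ is mapped into a connected abelian Lie subgroup of $G$.

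The exponential map of a connected abelian Lie group is a surjective homomorphism. So $\rho|_\Gamma$ extends to a continuous homomorphism $\mathbb R^2\to G$. This is a $\Gamma$-equivariant map, so it trivializes the pullback of the bundle to the $d$-fold cover $\mathbb R^2/\Gamma$ of $T$. By naturality of the obstruction class, $d\,\langle[o],[T]\rangle=0$. Thus $\langle[o],[T]\rangle=0$. ∎

In particular, the discrete representation of the Whitehead link group in $\mathrm{PU}(2,1;\mathbb Z[i])$ constructed in [F2] is also the holonomy of an unbranched spherical CR structure.

## References

[C] A. Casella, *Branched Cauchy–Riemann structures on once-punctured torus bundles*, arXiv:1902.03662.

[D] M. Deraux, *A 1-parameter family of spherical CR uniformizations of the figure eight knot complement*, Geom. Topol. 20 (2016), 3571–3621.

[DF] M. Deraux and E. Falbel, *Complex hyperbolic geometry of the figure-eight knot*, Geom. Topol. 19 (2015), 237–293.

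[F1] E. Falbel, *A spherical CR structure on the complement of the figure eight knot with discrete holonomy*, preprint, arXiv:math/0503640 (2005).

[F2] E. Falbel, *A spherical CR structure on the complement of the figure eight knot with discrete holonomy*, J. Differential Geom. 79 (2008), 69–110.

[FW] E. Falbel and J. Wang, *Branched spherical CR structures on the complement of the figure-eight knot*, Michigan Math. J. 63 (2014), 635–667.

[G] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[K] R. C. Kirby, *Stable homeomorphisms and the annulus conjecture*, Ann. of Math. 89 (1969), 575–582.

[P] A. Phillips, *Submersions of open manifolds*, Topology 6 (1967), 171–206.

[R] R. Riley, *Parabolic representations of knot groups, I*, Proc. London Math. Soc. (3) 24 (1972), 217–242.
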